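\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\allowdisplaybreaks

\begin{document}
\title{Optimal decay and the sharp range of modified scattering for the one-dimensional dissipative Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider arbitrarily large solutions of the one-dimensional Schr\"odinger equation with a strongly dissipative nonlinearity $\lambda|u|^\alpha u$. For data with $(1+|x|)u_0\in L^2$, we find the optimal uniform decay rate for every $0<\alpha<2$. It is $t^{-1/\alpha}$ if $\alpha\ge4/3$ and $t^{-1/2-1/(3\alpha)}$ if $\alpha<4/3$. Uniform modified scattering and the universal limit of $t^{1/\alpha}\|u(t)\|_{L^\infty}$ hold for all such nonzero data if and only if $\alpha\ge4/3$, and we obtain the optimal remainder. The corresponding results are proved for every weight of order $1/2<s\le1$. Under strict strong dissipation, a larger weight extends the asymptotics to some exponents below $4/3$.
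\end{abstract}

\section{Introduction}
\textbf{Background and historical notes.} This paper concerns the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{NLS}
i\partial_tu+\tfrac12\partial_x^2u+\lambda|u|^\alpha u=0,\qquad u(0,x)=u_0(x),\qquad t>0,\ x\in\R,
\end{equation}
where $0<\alpha<2$ and $\lambda=\lambda_1+i\lambda_2$ with $\lambda_2>0$. The equation models an optical fiber with nonlinear absorption. Its mass obeys
\begin{equation}\label{mass}
\frac{d}{dt}\|u(t)\|_{L^2}^2=-2\lambda_2\|u(t)\|_{L^{\alpha+2}}^{\alpha+2}.
\end{equation}
Strichartz estimates and \eqref{mass} give, for each $u_0\in L^2$, a unique solution in $C([0,\infty);L^2)\cap L^4_{\rm loc}([0,\infty);L^\infty)$; see \cite{Ts} and \cite[Section 3]{LZ}. Throughout the paper we assume the strong dissipative condition
\begin{equation}\label{SD}
\lambda_2\ge\frac{\alpha|\lambda_1|}{2\sqrt{\alpha+1}}.
\end{equation}

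Under \eqref{SD}, Kita and Shimomura \cite{KS} proved that large solutions with $u_0\in H^1$ and $xu_0\in L^2$ satisfy
\begin{equation}\label{dec}
\|u(t)\|_{L^\infty}\le Ct^{-1/\alpha},\qquad t\ge1,
\end{equation}
when $\alpha>\frac{1+\sqrt{33}}4\approx1.686$. They found the asymptotic profile when $\alpha>\frac{9+\sqrt{177}}{12}\approx1.859$. The range of \eqref{dec} was enlarged by Jin, Jin and Li \cite{JJL} and by Kita and Nakamura \cite{KN}. The latter reached $\alpha\approx1.367$, and obtained the profile for $\alpha>\frac{1+\sqrt{33}}4$.

The closest work to ours is that of Liu and Zhang \cite{LZ}, who proved \eqref{dec} for $\alpha>4/3$ and $(1+|x|)u_0\in L^2$. They established modified scattering for such data when $\alpha>\frac{1+\sqrt{33}}4$, and when $\alpha>\frac{7+\sqrt{145}}{12}\approx1.587$ if also $x^2u_0\in L^2$. For $\alpha>\frac{5+\sqrt{89}}8\approx1.804$ and $u_0\ne0$ they showed that
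\begin{equation}\label{limit}
\lim_{t\to\infty}t^{1/\alpha}\|u(t)\|_{L^\infty}=a_*:=\Big(\frac{2-\alpha}{2\alpha\lambda_2}\Big)^{1/\alpha}.
\end{equation}

For smaller exponents, the results known to us concern special data or the $L^2$ norm. Cazenave, Han and Naumkin \cite{CHN}, extending \cite{CH}, obtained the profile and \eqref{limit} for $2/3<\alpha<2$ without \eqref{SD}. Their data are smooth, nonvanishing and strongly oscillating. For the $L^2$ decay of general large solutions, see Hayashi, Li and Naumkin \cite{HLN} and, without \eqref{SD}, Kita, Miyazaki and Sato \cite{KMS}.

Here we determine exactly for which $\alpha$ the estimate \eqref{dec}, the uniform asymptotic formula and \eqref{limit} hold in the class $(1+|x|)u_0\in L^2$. We also find the optimal decay rate for all remaining $\alpha$.

\medskip
\noindent\textbf{Notation and function spaces.} We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and $\|f\|_{\dot H^s}=\||\xi|^s\hat f\|_2$ with the unitary Fourier transform. Let $H^{0,s}=\{f:(1+|x|)^sf\in L^2\}$ and $\Sigma=H^1\cap H^{0,1}$. We set $\Delta_hf=f(\cdot+h)-f$ and $F(z)=|z|^\alpha z$. Derivatives of maps of $\C$ are real-linear, and $z\cdot\zeta=\Re(z\bar\zeta)$. Positive constants $C,c$ may change from line to line. For $s>1/2$ put
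\[
\alpha_s=\frac4{2s+1},\qquad \gamma=\frac12+\frac{2s-1}{(2s+1)\alpha},\qquad M=\||x|^su_0\|_2 .
\]
Thus $\alpha_1=4/3$, and $\gamma\ge1/\alpha$ if and only if $\alpha\ge\alpha_s$.

\medskip
\noindent\textbf{Main results.} The first theorem covers the whole subcritical range.

\begin{thm}\label{T1}
Let $0<\alpha<2$, $1/2<s\le1$ and $u_0\in H^{0,s}$. Then
\begin{equation}\label{main}
\|u(t)\|_\infty\le C\big(t^{-1/\alpha}+M^{2/(2s+1)}t^{-\gamma}\big),\qquad t>0,
\end{equation}
where $C$ depends only on $\alpha,\lambda,s$.
\end{thm}

When $\alpha\ge\alpha_s$ we also identify the leading term.

\begin{thm}\label{T2}
Let $1/2<s\le1$, $\alpha_s\le\alpha<2$ and $u_0\in H^{0,s}$.

(a) There exist $T\ge1$, $c>0$ and $W\in L^2\cap L^\infty$ such that, with
\[
S(t,y)=\frac1{\alpha\lambda_2}\log\Big(1+\frac{2\alpha\lambda_2}{2-\alpha}|W(y)|^\alpha\big(t^{1-\alpha/2}-T^{1-\alpha/2}\big)\Big),
\]
we have
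\begin{equation}\label{asym}
u(t,x)=\frac1{\sqrt t}\,e^{\frac{ix^2}{2t}+i\lambda S(t,\frac xt)}\,W\Big(\frac xt\Big)+\mathcal R(t,x),\qquad t\ge T,
\end{equation}
where
\[
\|\mathcal R(t)\|_\infty=O(t^{-1/\alpha_s}),\qquad \|\mathcal R(t)\|_2=O(t^{1/2-1/\alpha_s-c}).
\]
Moreover $\|\mathcal R(t)\|_\infty=o(t^{-1/\alpha})$, also at the endpoint $\alpha=\alpha_s$.

(b) If $u_0\ne0$, then $W\ne0$ and \eqref{limit} holds.
\end{thm}

\begin{rem}
For $s=1$ the range is $4/3\le\alpha<2$ and the remainder is $O(t^{-3/4})$. Setting $\hat u_+=e^{i\pi/4}W$ and using $|e^{i\lambda S}|\le1$, we also get
\[
\|u(t)-e^{i\lambda S(t,x/t)}e^{it\partial_x^2/2}u_+\|_2\to0.
\]
So Theorem \ref{T2} extends \cite[Theorem 1.3 (b)--(d)]{LZ}, with the single function $W$ replacing the pair $(z_+,\psi_+)$ used there. We do not claim that $W$ is unique. The general quadratic symbols of \cite{LZ} reduce to \eqref{NLS} by conjugation, dilation, a moving frame and a phase factor.
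\end{rem}

The decay rate, the range of $\alpha$ and the uniform remainder are all optimal.

\begin{thm}\label{T3}
Let $0<\alpha<2$ and $s>1/2$, and let $\eta(t)>0$ tend to $0$ as $t\to\infty$. The following holds for all $u_0$ in a dense $G_\delta$ subset of $H^{0,s}$.

(a) If $\alpha<\alpha_s$, then $\limsup_{t\to\infty}t^\gamma\|u(t)\|_\infty/\eta(t)=\infty$.

(b) If $\alpha\ge\alpha_s$, then $\limsup_{t\to\infty}t^{1/\alpha_s}\|\mathcal R(t)\|_\infty/\eta(t)=\infty$ for every choice of $T$ and $W$ in \eqref{asym}.

\noindent For $s=1$, part (a) also holds on a dense $G_\delta$ subset of $\Sigma$.
\end{thm}

\begin{rem}
Take $\eta(t)=1/\log(2+t)$. For $\alpha<4/3$, the function $t^{1/\alpha}\|u(t)\|_\infty$ is then unbounded for generic data in $H^{0,1}$, and in $\Sigma$. The main term of \eqref{asym} is always $O(t^{-1/\alpha})$. Hence \eqref{dec}, \eqref{limit} and the uniform asymptotic formula all fail for these data.
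\end{rem}

Finally, a larger weight allows one to pass below $4/3$. The hypothesis on $\lambda$ in the next theorem is \eqref{SD} at $\alpha=4/3$, with strict inequality.

\begin{thm}\label{T4}
Let $\lambda_2>2|\lambda_1|/\sqrt{21}$. There is $s_0=s_0(\lambda)\in(1,5/4)$ such that, for $1<s\le s_0$ and $u_0\in H^{0,s}$, the estimate \eqref{main} holds when $1\le\alpha\le4/3$, and the conclusions of Theorem \ref{T2} hold when $\alpha_s<\alpha\le4/3$. In particular, for $u_0\in H^{0,2}$, both \eqref{dec} and modified scattering hold on an interval of exponents below $4/3$.
\end{thm}

\begin{rem}
We do not determine the optimal range of $\alpha$ for weights $s>s_0$, and we do not treat coefficients that violate \eqref{SD}.
\end{rem}

\noindent\textbf{Strategy of the proof.} The substitution $u(t,x)=t^{-1/2}e^{ix^2/(2t)}v(t,x/t)$ preserves the $L^2$ norm and gives
\begin{equation}\label{veq}
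i\partial_tv+\frac1{2t^2}\partial_y^2v+\lambda t^{-\alpha/2}F(v)=0.
\end{equation}
By an inequality of Liskevich and Perelmuter \cite{LP}, condition \eqref{SD} makes the flow an $L^2$ contraction; compare \cite{OY}. Galilean invariance then bounds $v$ in $\dot H^s$, which for $s=1$ is the basic estimate of \cite{KS,LZ}. We combine this with a local mass bound coming from the absorption, in the spirit of Brezis \cite{Br}, to prove Theorem \ref{T1}.

For Theorem \ref{T2} we average $v$ at scale $t^{-1/2}$. This is the localization of \cite{LZ}, which goes back to Delort \cite{De} and to the wave packet method of Ifrim and Tataru \cite{IT}. The normalized average solves a perturbed planar ODE with a repelling point and an attracting circle. We match it with an exact solution at the time it moves away from the repelling point. At the endpoint, scaling gives no decay of the perturbation. There a rigidity argument shows that it tends to zero, and a local damping estimate makes it integrable near the circle.

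Theorem \ref{T3} uses fast wave packets which refocus at late times, as in dispersive blow-up \cite{BS}. Theorem \ref{T4} rests on an extension of the $\dot H^s$ bound beyond $s=1$.

\medskip
\noindent\textbf{Outline.} Section \ref{S2} collects the consequences of \eqref{SD}. Sections \ref{S3}--\ref{S6} prove the four theorems in order.

\section{Contraction estimates}\label{S2}
We use the constants
\[
\beta=\frac1\alpha-\frac12,\quad \nu=\alpha\beta=1-\frac\alpha2,\quad \sigma=\frac s2-\frac14,\quad \mu=\sigma-\beta=\frac1{\alpha_s}-\frac1\alpha,\quad \kappa=\frac{\beta\lambda_1}{\lambda_2}.
\]
Note that $i\lambda a_*^\alpha=-\beta+i\kappa$. For $\rho>0$, the scaling $u\mapsto\rho^{1/\alpha}u(\rho t,\rho^{1/2}x)$ preserves \eqref{NLS} and acts by
\begin{equation}\label{scal}
v\mapsto\rho^\beta v(\rho t,\rho^{-1/2}y),\qquad M\mapsto\rho^{-\mu}M.
\end{equation}
The Galilean transform $u^\xi(t,x)=e^{i\xi x-i\xi^2t/2}u(t,x-t\xi)$ also preserves \eqref{NLS}. It corresponds to $v(t,y-\xi)$.

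Let $Q(z,\zeta)=(-i\lambda F'(z)\zeta)\cdot\zeta$. For $z=re^{i\theta}$ and $\zeta=e^{i\theta}(p+iq)$, condition \eqref{SD} gives
\begin{equation}\label{Q}
Q(z,\zeta)=r^\alpha\big[\lambda_2((1+\alpha)p^2+q^2)-\alpha\lambda_1pq\big]\ge0.
\end{equation}
Integrating along a segment, we get $(-i\lambda(F(a)-F(b)))\cdot(a-b)\ge0$ for $a,b\in\C$. Suppose that $u$ solves \eqref{NLS}, and that $z$, in the same class, solves it with a right-hand side $g\in L^1_{\rm loc}L^2$. The $L^2$ identity for $u-z$ then yields
\begin{equation}\label{contr}
\|u(t)-z(t)\|_2\le\|u(0)-z(0)\|_2+\int_0^t\|g(t')\|_2\,dt'.
\end{equation}
That identity is legitimate because $F(u),F(z)\in L^1_{\rm loc}L^2$.

For $h>0$ define the nonnegative quantities
\[
D_h(f)=h^{-2}\int(-i\lambda\Delta_hF(f))\cdot\Delta_hf\,dy,\qquad D_0(f)=\int Q(f,f')\,dy.
\]

\begin{lem}\label{Ldiff}
For $h,t>0$,
\begin{equation}\label{Eh}
h^{-2}\|\Delta_hv(t)\|_2^2+2\int_0^t\tau^{-\alpha/2}D_h(v(\tau))\,d\tau=h^{-2}\|(e^{ihx}-1)u_0\|_2^2.
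\end{equation}
If $u_0\in H^{0,1}$, then
\begin{equation}\label{E0}
\|\partial_yv(t)\|_2^2+2\int_0^t\tau^{-\alpha/2}D_0(v(\tau))\,d\tau\le\|xu_0\|_2^2.
\end{equation}
If $u_0\in H^{0,s}$ with $1/2<s\le1$, then
\begin{equation}\label{Hs}
\|v(t)\|_{\dot H^s}\le M\qquad\text{for all }t>0.
\end{equation}
\end{lem}
\begin{proof}
Formula \eqref{Eh} is the $L^2$ identity for $u^{-h}-u$. Fatou's lemma gives \eqref{E0} as $h\to0$. For $s<1$, drop the dissipation in \eqref{Eh} and integrate against $h^{1-2s}dh$.
\end{proof}

We measure the oscillation of $v$ by
\[
\Omega(t,y)=t^\sigma\sup_{|h|\le t^{-1/2}}|\Delta_hv(t,y)|.
\]

\begin{lem}\label{Losc}
Let $1/2<s<3/2$ and $u_0\in H^{0,s}$, and assume \eqref{Hs}. Then
\begin{equation}\label{Hol}
\|\Delta_hv(t)\|_\infty\le CM|h|^{s-1/2}.
\end{equation}
In particular, $v$ is continuous and $\Omega\le CM$. Moreover $\|\Omega(t)\|_2=O(t^{-c})$ for $t\ge1$. If $s<1$, then $\|\Omega(t)\|_\infty\to0$ as $t\to\infty$.
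\end{lem}
\begin{proof}
The Littlewood--Paley pieces $v_N$, $N\in2^{\mathbb Z}$, satisfy $\|v_N\|_2\le CMN^{-s}$. By Bernstein's inequality,
\[
\|\Delta_hv\|_\infty\le C\sum_N\min(1,N|h|)N^{1/2}\|v_N\|_2,
\]
which gives \eqref{Hol}. If $s<1$, then \eqref{Eh} and dominated convergence give $\sup_t\|\Delta_hv\|_2=o(|h|^s)$ as $h\to0$. Hence $\sup_t\|v_N\|_2=o(N^{-s})$ as $N\to\infty$, and the sum is $o(|h|^{s-1/2})$ uniformly in $t$.

The fundamental theorem of calculus, applied to $v_N$ and to $|v_N|^2$, gives
\[
\Big\|\sup_{|h|\le l}|\Delta_hv_N|\Big\|_2\le C\min\big(lN,(lN)^{1/2}\big)\|v_N\|_2.
\]
For $s<1$, summation yields $\|\Omega(t)\|_2\le CMt^{-1/4}$. For $s\ge1$ we have directly $\|\Omega(t)\|_2\le Ct^{\sigma-1/2}\|\partial_yv\|_2$, and $\sigma<1/2$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}
The argument below also applies to $1<s<3/2$ whenever \eqref{Hs} holds. By \eqref{scal}, it suffices to prove that
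\[
\|v(1)\|_\infty\le CL,\qquad L=\max\big(1,M^{2/(2s+1)}\big).
\]
We first show that the conditions $L\ge1$ and $M\le L^{s+1/2}$ imply
\begin{equation}\label{locm}
\|v(1)\|_{L^2(y_0-L,y_0+L)}\le CL^{1/2},\qquad y_0\in\R.
\end{equation}

Suppose $s\ge1$. Let $\chi(y)=e^{-|y-y_0|/L}$, and let $P$ be convolution with a smooth compactly supported mollifier at scale $1/L$. By \eqref{Hs},
\[
\|\chi v_y\|_2\le\|\chi(Pv)_y\|_2+\|(1-P)v_y\|_2\le CL\|\chi v\|_2+CL^{3/2}.
\]
Put $m(t)=L^{-1}\|\chi v(t)\|_2^2$. We use \eqref{veq} and Jensen's inequality for the probability measure $L^{-1}\chi^2dy$. For $1/2\le t\le1$ they give
\[
m'\le CL^{-2}\|\chi v\|_2\|\chi v_y\|_2-cm^{1+\alpha/2}\le C(m+m^{1/2})-cm^{1+\alpha/2}.
\]
So $m'\le-\frac c2m^{1+\alpha/2}$ whenever $m$ exceeds a fixed constant. Therefore $m(1)\le C$, whatever the value of $m(1/2)$. This is \eqref{locm}.

If $s<1$, let $\tilde v$ correspond to the datum $\tilde u_0=u_0\mathbf 1_{|x|\le L}$. Since $\|x\tilde u_0\|_2\le L^{1-s}M\le L^{3/2}$, the function $\tilde v$ satisfies \eqref{locm}. By \eqref{contr}, $\|v-\tilde v\|_2\le L^{-s}M\le L^{1/2}$, so $v$ satisfies it too.

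Finally, compare $v(1,y_0)$ with the mean of $v(1)$ over $[y_0,y_0+1/L]$. By \eqref{locm} and \eqref{Hol},
\[
|v(1,y_0)|\le CL+CML^{1/2-s}\le CL.
\]
This proves Theorem \ref{T1}.\qed

\section{The proof of Theorem \ref{T2}}\label{S4}
In this section $\mu\ge0$, and constants may depend on $u_0$. By Theorem \ref{T1}, $t^\beta v$ is bounded for $t\ge1$. We first derive the ODE, then improve the bound on its error term, and finally construct $W$.

\subsection{Reduction to an ordinary differential equation}
Fix $0\le\phi\in C_0^\infty(-1,1)$ with $\int\phi=1$, and set
\[
w(t,y)=t^\beta\int\phi(r)v(t,y+t^{-1/2}r)\,dr.
\]
With $v$ evaluated at $(t,y+t^{-1/2}r)$, equation \eqref{veq} gives
\[
t\partial_tw=\beta w+\frac{t^\beta}2\int\big((r\phi)'+i\phi''\big)v\,dr+i\lambda\int\phi\,F(t^\beta v)\,dr.
\]
The kernel in the middle term has mean zero. Hence, for $t\ge1$,
\begin{equation}\label{ODE}
t\partial_tw=\beta w+i\lambda F(w)+f,\qquad |f|+|w-t^\beta v|\le Ct^{-\mu}\Omega(t,y).
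\end{equation}

\begin{lem}\label{Lsmall}
The quantity $\mathcal E(T)=\sup_{t\ge T}t^{-\mu}\|\Omega(t)\|_\infty$ tends to $0$ as $T\to\infty$.
\end{lem}
\begin{proof}
By Lemma \ref{Losc}, only the case $s=1$, $\alpha=4/3$ remains. Given $t_n\to\infty$ and $y_n\in\R$, let
\[
v_n(t,y)=t_n^{1/4}v(t_nt,y_n+t_n^{-1/2}y),\qquad1\le t\le2.
\]
These are uniformly bounded solutions of \eqref{veq}. By \eqref{E0}, $\|\partial_yv_n\|_2\le M$ and
\[
\int_1^2t^{-\alpha/2}D_0(v_n)\,dt=\int_{t_n}^{2t_n}t^{-\alpha/2}D_0(v)\,dt\longrightarrow0.
\]
The equation bounds $\partial_tv_n$ in $L^\infty H^{-1}_{\rm loc}$. So a subsequence converges locally uniformly to a solution $\psi$ of \eqref{veq}, and $\partial_yv_n\rightharpoonup\psi_y$. By weak lower semicontinuity, $Q(\psi,\psi_y)=0$ a.e. It is enough to show that $\psi_y=0$ where $\psi\ne0$. Indeed, $\psi$ is then independent of $y$, so $\Omega(t_n,y_n)\to0$ along the subsequence.

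If \eqref{SD} is strict, this is immediate from \eqref{Q}. Suppose that equality holds. The bracket in \eqref{Q} is then $\lambda_2(q-kp)^2$, where $k=\alpha\lambda_1/(2\lambda_2)$ and $k^2=1+\alpha$. On a small open rectangle where $\psi\neq0$, we therefore have $\psi=e^{(1+ik)\ell+i\theta(t)}$ with $\ell$ and $\theta$ real. The density $n=|\psi|^2$ solves
\[
n_t+\frac k{2t^2}n_{yy}=-2\lambda_2t^{-\alpha/2}n^{1+\alpha/2}.
\]
This is a forward or backward heat equation, so $\ell$ is smooth by interior regularity. By \eqref{veq}, $\theta$ is smooth as well.

Multiply \eqref{veq} by $2t^2/((1+ik)\psi)$ and use $\lambda/(1+ik)=\lambda_2(k-i)/\alpha$. The real and imaginary parts read
\[
\ell_{yy}+\ell_y^2=b-kY,\qquad 2t^2\ell_t=Y-kb-k\ell_y^2,
\]
where $b(t)=2t^2\theta'/(1+k^2)$ and $Y=\frac{2\lambda_2}\alpha t^{2-\alpha/2}e^{\alpha\ell}$. Integrating the first equation once, we obtain, for a smooth function $b_1(t)$,
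\[
\ell_y^2=A(t,\ell):=b-\frac{2kY}{\alpha+2}+b_1e^{-2\ell},\qquad \ell_t=B(t,\ell):=\frac{Y-kb-kA}{2t^2}.
\]
Computing $\partial_t(\ell_y^2)$ in two ways gives $A_t+A_\ell B=2AB_\ell$. If $\ell(t,\cdot)$ were not constant, this identity between sums of exponentials would hold on an interval of values of $\ell$. Let $A_1,B_1$ be the coefficients of $e^{\alpha\ell}$ in $A,B$. Both are nonzero, while the terms in $e^{2\alpha\ell}$ give $\alpha A_1B_1=2\alpha A_1B_1$. This contradiction shows that $\psi_y=0$.
\end{proof}

By Lemma \ref{Lsmall}, if $T$ is large, then $\partial_t|w|>0$ whenever $t\ge T$ and $|w|=a_*/2$. Call $(t_0,y)$ \emph{saturated} if $t_0\ge T$ and $|w(t_0,y)|\ge a_*/2$. Then $a_*/2\le|w(t,y)|\le C$ for all $t\ge t_0$. On this annulus we use the coordinates
\[
\varrho=(a_*/|w|)^\alpha-1,\qquad\vartheta=\arg w+\frac{\lambda_1}{\lambda_2}\log|w|,
\]
in which \eqref{ODE} becomes
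\begin{equation}\label{polar}
t\partial_t\varrho=-\nu\varrho+O(|f|),\qquad t\partial_t\vartheta=\kappa+O(|f|).
\end{equation}

\subsection{The refined estimate at saturated points}\label{sub2}
The next proposition is needed only when $\mu=0$ or $\mu=\nu$.

\begin{prop}\label{Psat}
There exist $C_0,c>0$ such that, for $T$ large and every saturated point $(t_0,y_0)$,
\begin{equation}\label{sat}
\Omega(t,y_0)\le C_0(t_0/t)^c,\qquad t\ge t_0.
\end{equation}
\end{prop}

We linearize \eqref{veq} at the solution $V_*(t)=a_*e^{i\theta}t^{-\beta+i\kappa}$, where $\theta\in\R$. Let
\[
\mathcal Lq=q_t-\frac i{2t^2}q_{yy}-i\lambda t^{-\alpha/2}F'(V_*)q.
\]

\begin{lem}\label{Llin}
If $\mathcal Lq=0$, then $\|q(t)\|_2\le C(t'/t)^\beta\|q(t')\|_2$ for $0<t'\le t$.
\end{lem}
\begin{proof}
Write $q=V_*(a+ib)$ with $a,b$ real. With $K=\xi^2/(2t)$ and $m=\alpha\kappa$,
\[
t\partial_t\hat a=-\nu\hat a+K\hat b,\qquad t\partial_t\hat b=(m-K)\hat a.
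\]
We must bound the forward propagator of this system uniformly in $\xi$. Put $K_0=2|m|+1$. While $K\ge K_0$, the quantity $E=(1-m/K)|\hat a|^2+|\hat b|^2$ is comparable to $|\hat a|^2+|\hat b|^2$, and
\[
t\partial_tE=-2\nu(1-m/K)|\hat a|^2-(m/K)|\hat a|^2\le2|m|K^{-1}E.
\]
On this time interval $\int K^{-1}dt/t\le1/K_0$, which gives the bound. On the remaining interval $\int K\,dt/t\le K_0$. There the system is an integrable perturbation of the one with $K=0$, whose eigenvalues are $0$ and $-\nu$. Gronwall's inequality again gives the bound.
\end{proof}

\begin{lem}\label{Lloc}
There exist $\delta,c,C_1>0$ with the following property. Suppose that, for some $\theta$,
\[
t^\beta|v(t,y)-V_*(t)|\le\delta\qquad\text{for }t_1\le t\le t_2,\ |y-y_0|\le t_1^{-1/2}.
\]
Then $\Omega(t_2,y_0)\le C_1M(t_1/t_2)^c$.
\end{lem}
\begin{proof}
The scaling \eqref{scal} multiplies $\Omega$ and $M$ by the same factor. So we may take $t_2=1$ and $y_0=0$, provided the constants below depend only on $\alpha,\lambda,s$. Put $\Lambda=t_1^{-1/2}$. By \eqref{Hol} we may assume $\Lambda\ge4$.

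Fix $|h|\le1$ and let $d=\Delta_hv$. Then $\|d\|_2+\|d\|_{\dot H^s}\le CM$. Since $F'$ is Lipschitz near the circle $|z|=a_*$, the hypothesis gives
\[
|\mathcal Ld|\le C\delta t^{-1}|d|\qquad\text{for }t_1\le t\le1,\ |y|\le\Lambda-1.
\]
Let $P$ be convolution with $\Lambda^{1/2}\phi(\Lambda^{1/2}\cdot)$. It commutes with $\mathcal L$, and
\[
\|d-Pd\|_2\le CM\Lambda^{-1/4},\qquad\|(Pd)_y\|_2\le CM\Lambda^{1/2}.
\]
Take $\chi\in C_0^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$. Set $\chi_\Lambda=\chi(\cdot/\Lambda)$ and $q=\chi_\Lambda Pd$. Then
\[
\|\chi_\Lambda P|d|\|_2\le\|\chi_\Lambda d\|_2+CM\Lambda^{-1}\le\|q\|_2+CM\Lambda^{-1/4}.
\]
Also $\|[\partial_y^2,\chi_\Lambda]Pd\|_2\le CM\Lambda^{-1/2}$. Hence, for $t':=\Lambda^{-1/16}\le t\le1$,
\[
\|\mathcal Lq\|_2\le C\delta t^{-1}\|q\|_2+CM\Lambda^{-1/8}.
\]
Apply Duhamel's formula, Lemma \ref{Llin} and Gronwall's inequality to $t^\beta\|q(t)\|_2$. For $\delta$ small we get
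\[
\|q(1)\|_2\le CM\big((t')^\beta+\Lambda^{-1/8}\big)(t')^{-C\delta}\le CM\Lambda^{-c}.
\]
Thus $\|d(1)\|_{L^2(-1,1)}\le CM\Lambda^{-c}$. By \eqref{Hol}, $|d(1,0)|\le CM(l^{-1/2}\Lambda^{-c}+l^{s-1/2})$ for $0<l\le1$. Choosing $l=\Lambda^{-c}$ proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{Psat}}]
Let $\delta,c,C_1$ be as in Lemma \ref{Lloc}. For a large $\Theta$, put $C_0=\Theta^c\max(C_1M,\sup\Omega)$. We show by induction on $n$ that \eqref{sat} holds at all saturated points for $t_0\le t\le\Theta^nt_0$. The case $n=1$ follows from the choice of $C_0$.

Assume the assertion for $n$. Let $t_1=\Theta t_0$, $t_1\le t_2\le\Theta^nt_1$ and $|y-y_0|\le t_1^{-1/2}$. Write $\mathcal E=\mathcal E(T)$. By \eqref{polar} and \eqref{ODE},
\[
|\varrho(t_1,y_0)|\le C(\Theta^{-\nu}+\mathcal E),\qquad|w(t_1,y)-w(t_1,y_0)|\le C\mathcal E.
\]
Hence $(t_1,y)$ is saturated if $\Theta$ and $T$ are large. The induction hypothesis at this point gives
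\[
\int_{t_1}^{t_2}|f(t,y)|\frac{dt}t\le C\int_{t_1}^\infty\min\big(\mathcal E,C_0(t_1/t)^c\big)\frac{dt}t\le C(C_0\mathcal E)^{1/2}.
\]
Integrating \eqref{polar}, we find one $\theta$, determined by $w(t_1,y_0)$, such that
\[
t^\beta|v(t,y)-V_*(t)|\le C\big(\Theta^{-\nu}+\mathcal E+(C_0\mathcal E)^{1/2}\big)
\]
for all these $y$ and all $t\in[t_1,t_2]$. Here $C$ is independent of $n,\Theta,T$. Fix first $\Theta$ and then $T$ so that the right-hand side is at most $\delta$. Lemma \ref{Lloc} gives $\Omega(t_2,y_0)\le C_1M\Theta^c(t_0/t_2)^c$, which completes the induction.
\end{proof}

\subsection{Construction of the profile}
\begin{proof}[\textbf{Proof of part (a)}]
Fix $y$, and regard $w,f,\Omega$ as functions of $\tau=\log t\ge\tau_*:=\log T$. Let $\tau_0=\tau_0(y)\in[\tau_*,\infty]$ be the first saturated time. For a small $c>0$ put
\[
\mathcal I(\tau,y)=\int_{\tau_*}^\infty e^{-c|\tau-\tau'|}\Omega(\tau')\,d\tau'+\mathbf 1_{\{0,\nu\}}(\mu)\int_{\max(\tau,\tau_0)}^\infty\Omega(\tau')\,d\tau'.
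\]
Apply Lemma \ref{Losc}, and Proposition \ref{Psat} from the time $\max(\tau,\tau_0)$. They show that $\mathcal I\le C$ independently of $T$, and that $\|\mathcal I(\tau)\|_2$ decays exponentially in $\tau$. If $\mu=0$, the last integral is at most $C\mathcal E(e^\tau)^{1/2}$. In all cases, therefore, $e^{-\mu\tau}\|\mathcal I(\tau)\|_\infty$ tends to $0$, and it is uniformly small when $T$ is large.

We construct a solution $z$ of $z'=\beta z+i\lambda F(z)$ such that
\begin{equation}\label{shadow}
|w(\tau)-z(\tau)|\le Ce^{-\mu\tau}\mathcal I(\tau,y),\qquad\tau\ge\tau_*.
\end{equation}

Suppose first that $\tau_0<\infty$. For $\tau\ge\tau_0$, define $z$ by the coordinates
\[
\vartheta_z=\kappa\tau+\lim_{\tau'\to\infty}(\vartheta(\tau')-\kappa\tau'),\qquad
\varrho_z=\begin{cases}e^{-\nu(\tau-\tau_0)}\varrho(\tau_0),&\mu<\nu,\\ e^{-\nu\tau}\lim_{\tau'\to\infty}e^{\nu\tau'}\varrho(\tau'),&\mu\ge\nu.\end{cases}
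\]
By \eqref{polar} the limits exist, and
\begin{align*}
e^{\mu\tau}|\vartheta-\vartheta_z|&\le C\int_\tau^\infty e^{-\mu(\tau'-\tau)}\Omega\,d\tau',\\
e^{\mu\tau}|\varrho-\varrho_z|&\le C\int_Je^{-|\mu-\nu||\tau-\tau'|}\Omega\,d\tau'.
\end{align*}
Here $J=[\tau_0,\tau]$ if $\mu<\nu$, and $J=[\tau,\infty)$ otherwise. Both right-hand sides are at most $C\mathcal I$. For $T$ large, $\varrho_z$ thus stays in a fixed compact subset of $(-1,\infty)$. So $z$ is well defined, and \eqref{shadow} holds for $\tau\ge\tau_0$.

For earlier times we use the flow of the unperturbed equation,
\[
\Phi_\tau(\zeta)=e^{\beta\tau}\zeta\big[1+(|\zeta|/a_*)^\alpha(e^{\nu\tau}-1)\big]^{i\lambda/(\alpha\lambda_2)}.
\]
On the disc $|\zeta|\le\frac34a_*$ it is defined for all $\tau\le0$, and its differential satisfies $|\Phi_\tau'(\zeta)|\le Ce^{\beta\tau}$. For $\tau\le\tau'<\tau_0$ we have
\[
\frac d{d\tau'}\Phi_{\tau-\tau'}(w(\tau'))=\Phi'_{\tau-\tau'}(w(\tau'))f(\tau').
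\]
Hence, for finite $\tau_1$ with $\tau<\tau_1\le\tau_0$,
\begin{equation}\label{back}
|w(\tau)-\Phi_{\tau-\tau_1}(w(\tau_1))|\le C\int_\tau^{\tau_1}e^{-\beta(\tau'-\tau)}|f|\,d\tau'.
\end{equation}
If $\tau_*<\tau_0<\infty$, then $|w(\tau_0)|=a_*/2$ and $|z(\tau_0)|\le\frac34a_*$. So $z$ extends backward, and
\[
|z(\tau)-\Phi_{\tau-\tau_0}(w(\tau_0))|\le Ce^{-\beta(\tau_0-\tau)}e^{-\mu\tau_0}\mathcal I(\tau_0,y)\le Ce^{-\mu\tau}\mathcal I(\tau,y),
\]
provided $c\le\beta$. With \eqref{back} this proves \eqref{shadow}. If $\tau_0=\infty$, take $z=0$ and let $\tau_1\to\infty$ in \eqref{back}.

The construction is measurable in $y$. The function $V(t,y)=t^{-\beta}z(\log t,y)$ solves $\partial_tV=i\lambda t^{-\alpha/2}F(V)$. Hence $V=We^{i\lambda S}$ with $W=V(T,\cdot)$. By \eqref{ODE} and \eqref{shadow},
\[
|v(t,y)-V(t,y)|\le Ct^{-\sigma}\big(\Omega(t,y)+\mathcal I(\log t,y)\big).
\]
At $t=T$ this shows that $W\in L^2\cap L^\infty$. Since $\sigma+\frac12=1/\alpha_s$, it also gives the three bounds on $\mathcal R$.
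\end{proof}

\begin{proof}[\textbf{Proof of part (b)}]
Suppose $W=0$. Then $\|u(t)\|_\infty^\alpha=o(1/t)$ and $\|u(t)\|_2=O(t^{-\sigma})$. But \eqref{mass} gives
\[
\|u(t)\|_2\ge\|u_0\|_2\exp\Big(-\lambda_2\int_0^t\|u\|_\infty^\alpha\,dt'\Big)=\|u_0\|_2\,t^{-o(1)},
\]
so $u_0=0$. If $W\ne0$, then
\[
t^\beta\|V(t)\|_\infty=t^\beta\big(\|W\|_\infty^{-\alpha}+a_*^{-\alpha}(t^\nu-T^\nu)\big)^{-1/\alpha}\longrightarrow a_*,
\]
and \eqref{limit} follows from part (a).
\end{proof}

\section{The proof of Theorem \ref{T3}}\label{S5}
For the assertion about $\Sigma$ we need the known $L^2$ decay \cite{HLN,KMS}, whose short proof we recall.

\begin{lem}\label{LL2}
If $u_0\in\Sigma$, then $\|u(t)\|_2^2\le Ct^{-4\beta/3}$ for $t>0$.
\end{lem}
\begin{proof}
Applying \eqref{contr} to translates gives $\|u_x\|_2\le C$. Also $\|(x+it\partial_x)u\|_2=\|v_y\|_2\le C$. So $\|xu\|_2\le Ct$ for $t\ge1$, and half of the mass $m=\|u\|_2^2$ lies in $|x|\le Ctm^{-1/2}$. By \eqref{mass} and H\"older's inequality, $m'\le-ct^{-\alpha/2}m^{1+3\alpha/4}$. Integration gives the claim.
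\end{proof}

Put $\gamma_*=\max(\gamma,1/\alpha_s)$. This equals $\gamma$ in case (a) and $1/\alpha_s$ in case (b). Define
\[
\mathcal D(t)=\operatorname*{ess\,sup}_y\big(|v(t,y)|-|v(t/2,y)|\big).
\]
For $n\ge2$, let $\mathcal O_n$ be the set of data such that
\[
\mathcal D(t)>n\big(\eta(t)+\eta(t/2)\big)t^{1/2-\gamma_*}\quad\text{for some }t\ge n.
\]
Clearly $\mathcal D(t)\le t^{1/2}\|u(t)\|_\infty$. Since $|We^{i\lambda S}|$ is nonincreasing in $t$, we also have
\[
\mathcal D(t)\le t^{1/2}\big(\|\mathcal R(t)\|_\infty+\|\mathcal R(t/2)\|_\infty\big),\qquad t\ge2T.
\]
Hence every element of $\bigcap_n\mathcal O_n$ has the required property. By \eqref{contr}, $\mathcal D(t)$ is lower semicontinuous in $u_0\in L^2$, so $\mathcal O_n$ is open. By Baire's theorem it remains to prove that $\mathcal O_n$ is dense.

\medskip
\noindent\textbf{A refocusing packet.} Fix $u_0$ and a small $\varepsilon>0$. For large $t_*$ set
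\[
l=\min\big(t_*^{1/2},\,t_*^{1-2/((2s+1)\alpha)}\big),\qquad A=\varepsilon t_*^{-\gamma_*}.
\]
Then $Al^{1/2}(t_*/l)^s=\varepsilon$ and $Alt_*^\beta\le\varepsilon$. Let $U$ be the free Gaussian solution with $U(t_*,x)=Ae^{-x^2/(2l^2)}$. It satisfies
\[
\|U\|_2=\pi^{1/4}Al^{1/2},\qquad\|U(t)\|_\infty=A\big(1+(t-t_*)^2l^{-4}\big)^{-1/4},
\]
and its width at $t=0$ is comparable to $t_*/l$. Therefore
\begin{equation}\label{pack}
\|U(0)\|_{H^{0,s}}\le C\varepsilon,\qquad\int_0^{t_*}\|U\|_\infty^\alpha\,dt\le C(Alt_*^\beta)^\alpha\le C\varepsilon^\alpha.
\end{equation}
Let $I=[-l/(2t_*),l/(2t_*)]$. Since $e^{-1/8}-2^{-1/2}>1/6$,
\begin{equation}\label{gain}
t_*^{1/2}|U(t_*,t_*y)|-(t_*/2)^{1/2}|U(t_*/2,t_*y/2)|\ge\tfrac16t_*^{1/2}A,\qquad y\in I.
\end{equation}

Let $\tilde u$ solve \eqref{NLS} with datum $u_0+e^{i\xi x}U(0)$. We apply \eqref{contr} to $\tilde u$ and $u+U^\xi$, and use \eqref{pack}. For $t\le t_*$ this gives
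\begin{equation}\label{appr}
\|(\tilde u-u-U^\xi)(t)\|_2\le C\varepsilon^\alpha\|U\|_2+C\int_0^{t_*}\||u|^\alpha U^\xi\|_2\,dt'.
\end{equation}

\noindent\textbf{Choice of the velocity.} Define
\[
Z(\xi)=\|U\|_2^{-1}\Big(\int_0^{t_*}\||u|^\alpha U^\xi\|_2\,dt+\|v(t_*)\|_{L^2(I+\xi)}+\|v(t_*/2)\|_{L^2(I+\xi)}\Big).
\]
We average over $\xi\in[0,\Xi]$. Since $2\alpha\le\alpha+2$, Fubini's theorem and H\"older's inequality give
\[
\frac1\Xi\int_0^\Xi\||u|^\alpha U^\xi(t)\|_2\,d\xi\le\|U\|_2\Big(\frac{\|u(t)\|_{\alpha+2}^{\alpha+2}}{t\Xi}\Big)^{\frac\alpha{\alpha+2}}.
\]
Integrate this over $[t_j,2t_j]$, where $t_j=2^{-j}t_*$, using H\"older's inequality and \eqref{mass}. The mean of $\|v(t)\|^2_{L^2(I+\xi)}$ is at most $|I|\|u(t)\|_2^2/\Xi$. Altogether,
\begin{equation}\label{avg}
\frac1\Xi\int_0^\Xi Z\,d\xi\le C\sum_{j\ge1}\Big(\frac{t_j^{2\beta}\|u(t_j)\|_2^2}\Xi\Big)^{\frac\alpha{\alpha+2}}+\frac{C\|u(t_*/2)\|_2}{(t_*A^2\Xi)^{1/2}}.
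\end{equation}

In $H^{0,s}$, the norm of the perturbation does not depend on $\xi$. Taking $\Xi$ large, we find $\xi$ with $Z(\xi)\le\varepsilon^\alpha$.

In $\Sigma$, where $s=1$ and $\alpha<4/3$, take $\Xi=t_*/l=t_*^{(2\beta+1)/3}$. Then $t_*A^2\Xi=\varepsilon^2$, and for $\xi\in[0,\Xi]$,
\[
\|\partial_x(e^{i\xi x}U(0))\|_2\le C(\Xi+l^{-1})Al^{1/2}\le C\varepsilon.
\]
By Lemma \ref{LL2}, the right-hand side of \eqref{avg} tends to $0$ as $t_*\to\infty$. So again some $\xi\in[0,\Xi]$ has $Z(\xi)\le\varepsilon^\alpha$.

\medskip
\noindent\textbf{Conclusion.} Fix such a $\xi$, and let $\tilde v$ correspond to $\tilde u$. By \eqref{gain} and \eqref{appr}, on $I+\xi$ we have
\[
|\tilde v(t_*)|-|\tilde v(t_*/2)|\ge\tfrac16t_*^{1/2}A-g,\qquad\|g\|_{L^2(I+\xi)}\le C\varepsilon^\alpha|I|^{1/2}t_*^{1/2}A.
\]
For small $\varepsilon$, the perturbed solution therefore has $\mathcal D(t_*)\ge\frac\varepsilon{12}t_*^{1/2-\gamma_*}$. Since $\eta\to0$, its datum lies in $\mathcal O_n$ when $t_*$ is large. This datum is within $C\varepsilon$ of $u_0$, so $\mathcal O_n$ is dense.\qed

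\section{The proof of Theorem \ref{T4}}\label{S6}
In this section $1\le\alpha\le4/3$. The hypothesis on $\lambda$ and \eqref{Q} give $Q(z,\zeta)\ge c|z|^\alpha|\zeta|^2$. All constants in the next lemma depend only on $\lambda$. Its second step is a finite difference analogue of the estimate for square roots of Lions and Villani \cite{LV}.

\begin{lem}\label{Lhigh}
There is $\varepsilon_0\in(0,1/4)$ such that, for $0<\varepsilon\le\varepsilon_0$, $h_0>0$ and $f\in H^1$,
\[
\int_{h_0}^\infty\big(D_0(f)-D_h(f)\big)h^{-1-2\varepsilon}\,dh\ge0.
\]
\end{lem}
\begin{proof}
Let $G=|f|^{\alpha/2}f\in H^1$, and set
\[
\Psi(a,b)=\frac{|a-b|^4}{|a|^2+|b|^2},\qquad\Psi(0,0)=0.
\]

\emph{Step 1.} Let $\langle\cdot\rangle$ denote the mean over $[y,y+h]$. Put $a=G(y)$, $b=G(y+h)$, $m=\langle G'\rangle=(b-a)/h$ and $p=-i\lambda(F(f))'$. Consider the covariance
\[
e=\langle p\cdot f'\rangle-\langle p\rangle\cdot\langle f'\rangle,
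\]
which satisfies $\int e\,dy=D_0-D_h$. We claim that
\begin{equation}\label{cov}
e\ge c\langle|G'-m|^2\rangle-Ch^{-2}\Psi(a,b).
\end{equation}
Since $p\cdot f'\ge c|G'|^2$ and $|\Delta_hF(f)||\Delta_hf|\le C|\Delta_hG|^2$, we have $e\ge c\langle|G'|^2\rangle-C|m|^2$. Fix a large constant $K$. This bound proves \eqref{cov} if $\langle|G'|^2\rangle\ge K^2|m|^2$, and also if $|b-a|\ge|a|/(2K)$.

In the remaining case we may assume $|a|=1$, by homogeneity. Then $|G-a|\le K|b-a|\le1/2$ on $[y,y+h]$. Write $f=H_1(G)$ and $-i\lambda F(f)=H_2(G)$, where $H_1,H_2$ are smooth away from $0$. The functions $f'-H_1'(a)G'$ and $p-H_2'(a)G'$ have mean square at most $C|b-a|^2|m|^2\le Ch^{-2}\Psi(a,b)$. Moreover,
\[
H_2'(a)\zeta\cdot H_1'(a)\zeta=Q(H_1(a),H_1'(a)\zeta)\ge c|\zeta|^2.
\]
Bilinearity of the covariance and Young's inequality now give \eqref{cov}.

Put $\Gamma(h)=\int\Psi(G(y),G(y+h))\,dy\le8\|G\|_2^2$. Integrating \eqref{cov} in $y$, we obtain
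\begin{equation}\label{cov2}
D_0-D_h\ge c\big(\|G'\|_2^2-h^{-2}\|\Delta_hG\|_2^2\big)-Ch^{-2}\Gamma(h).
\end{equation}

\emph{Step 2.} Let $a\ne b$, $n=(a+b)/2$ and $r=|a+b|^2/|a-b|^2$. Direct computation gives
\[
\frac{\Psi(a,n)+\Psi(n,b)}{\Psi(a,b)}\le\frac{(r+1)(2r+1)}{4(4r^2+1)}\le\frac25,
\]
where the last inequality amounts to $22r^2-15r+3\ge0$. The function $\Psi^{1/2}$ is Lipschitz, being homogeneous of degree one and smooth away from the origin. Hence, for all $a,b,z\in\C$,
\[
\Psi(a,z)+\Psi(z,b)\le\tfrac37\Psi(a,b)+C|a+b-2z|^2.
\]
It follows that $2\Gamma(h)\le\frac37\Gamma(2h)+C\|\Delta_h^2G\|_2^2$. Since $\frac37\,2^{2+2\varepsilon}\le\frac{13}7$ for small $\varepsilon$, integration gives
\begin{equation}\label{doub}
\int_{h_0}^\infty\Gamma(h)h^{-3-2\varepsilon}\,dh\le C\int_{h_0}^\infty\|\Delta_h^2G\|_2^2\,h^{-3-2\varepsilon}\,dh.
\end{equation}

\emph{Step 3.} By \eqref{cov2}, \eqref{doub} and Plancherel's theorem, it suffices to show that, for every $H>0$,
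\[
\int_H^\infty\Big[c\Big(1-\frac{|e^{ir}-1|^2}{r^2}\Big)-C\frac{|e^{ir}-1|^4}{r^2}\Big]r^{-1-2\varepsilon}\,dr\ge0.
\]
The bracket is at least $-Cr^2$ everywhere. It is at least $c/2$ for $r\ge r_0$, where $r_0$ is independent of $\varepsilon$. This settles the case $H\ge r_0$. For $H<r_0$, the integral is at least $r_0^{-2\varepsilon}\big(\frac c{4\varepsilon}-Cr_0^2\big)$, which is positive for small $\varepsilon$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Let $s_0=1+\varepsilon_0$ and $s=1+\varepsilon\le s_0$. Subtract \eqref{Eh} from \eqref{E0}, and integrate against $h^{-1-2\varepsilon}dh$ over $(h_0,\infty)$. By Lemma \ref{Lhigh}, the dissipation can be dropped. Now let $h_0\to0$, using monotone convergence and
\[
\int_0^\infty\big(\xi^2-h^{-2}|e^{ih\xi}-1|^2\big)h^{-1-2\varepsilon}\,dh=c_\varepsilon|\xi|^{2s}.
\]
This proves \eqref{Hs}. Lemma \ref{Losc} and Section \ref{S3} then give \eqref{main}.

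If $\alpha_s<\alpha\le4/3$, then $0<\mu\le\varepsilon/2<1/3\le\nu$. So Lemma \ref{Lsmall} follows from \eqref{Hol}, and Subsection \ref{sub2} is not needed. The rest of Section \ref{S4} uses only \eqref{main} and Lemma \ref{Losc}, and applies without change.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} J.L. Bona, J.-C. Saut, Dispersive blow-up II. Schr\"odinger-type equations, optical and oceanic rogue waves. Chin. Ann. Math. Ser. B 31 (2010), 793--818.

\bibitem{Br} H. Brezis, Semilinear equations in $\R^N$ without condition at infinity. Appl. Math. Optim. 12 (1984), 271--282.

\bibitem{CH} T. Cazenave, Z. Han, Asymptotic behavior for a Schr\"odinger equation with nonlinear subcritical dissipation. arXiv:1906.11067.

\bibitem{CHN} T. Cazenave, Z. Han, I. Naumkin, Asymptotic behavior for a dissipative nonlinear Schr\"odinger equation. arXiv:2007.13697.

\bibitem{De} J.-M. Delort, Semiclassical microlocal normal forms and global solutions of modified one-dimensional KG equations. Ann. Inst. Fourier 66 (2016), 1451--1528.

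\bibitem{HLN} N. Hayashi, C. Li, P.I. Naumkin, Time decay for nonlinear dissipative Schr\"odinger equations in optical fields. Adv. Math. Phys. (2016), Art. ID 3702738.

\bibitem{IT} M. Ifrim, D. Tataru, Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension. Nonlinearity 28 (2015), 2661--2675.

\bibitem{JJL} G. Jin, Y. Jin, C. Li, The initial value problem for nonlinear Schr\"odinger equations with a dissipative nonlinearity in one space dimension. J. Evol. Equ. 16 (2016), 983--995.

\bibitem{KMS} N. Kita, H. Miyazaki, T. Sato, Large-data $L^2$-decay for attractive-dissipative nonlinear Schr\"odinger equations without the strong dissipative condition. arXiv:2605.15837.

\bibitem{KN} N. Kita, Y. Nakamura, $L^\infty$ decay estimate and asymptotic behavior of solutions to 1D Schr\"odinger equations with long range dissipative nonlinearity. OCAMI Preprint Series 20-4 (2020).

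\bibitem{KS} N. Kita, A. Shimomura, Large time behavior of solutions to Schr\"odinger equations with a dissipative nonlinearity for arbitrarily large initial data. J. Math. Soc. Japan 61 (2009), 39--64.

\bibitem{LV} P.-L. Lions, C. Villani, R\'egularit\'e optimale de racines carr\'ees. C. R. Acad. Sci. Paris S\'er. I 321 (1995), 1537--1541.

\bibitem{LP} V.A. Liskevich, M.A. Perelmuter, Analyticity of submarkovian semigroups. Proc. Amer. Math. Soc. 123 (1995), 1097--1104.

\bibitem{LZ} X. Liu, T. Zhang, Modified scattering for the one-dimensional Schr\"odinger equation with a subcritical dissipative nonlinearity. arXiv:2106.06367.

\bibitem{OY} N. Okazawa, T. Yokota, Monotonicity method applied to the complex Ginzburg--Landau and related equations. J. Math. Anal. Appl. 267 (2002), 247--263.

\bibitem{Ts} Y. Tsutsumi, $L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups. Funkcial. Ekvac. 30 (1987), 115--125.
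\end{thebibliography}
\end{document}
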